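\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathbf{N}}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-abelian congruences by elliptic modular forms]
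{Non-abelian congruences for elliptic curves with CM; a proof by elliptic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bouganis' congruences between the $p$-adic
$L$-functions of a CM elliptic curve over two totally real fields of
relative degree $p$. The two sides are values, at the curve itself,
of classical modular forms in one variable, and one of these forms is
congruent to the $p$-th power of the other. No assumption on class
groups is needed, and the error term of the original theorem vanishes
modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-adic $L$-functions predicted by non-commutative Iwasawa theory
\cite{CFKSV} can exist only if the abelian $p$-adic $L$-functions of
different fields satisfy certain congruences. The most basic of these
compares two fields of relative degree $p$ through the transfer map.
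For the Tate motive it is due to Kato \cite{Kato} and to Ritter and
Weiss \cite{RW}. For elliptic curves with CM it is the main theorem of
Bouganis \cite{B1}, where it appears with assumptions on class groups
and with an error term. Bouganis later avoided these assumptions by
using measures built with the doubling method \cite{B2}, and Kim
\cite{Kim} treated more general CM fields under additional hypotheses.
These proofs use $p$-adic modular forms on Hilbert or unitary Shimura
varieties. The purpose of this note is to show that classical modular
forms in one variable suffice.

We take the setting of \cite{B1}. The elliptic curve $E/\Q$ has
conductor $N_E$ and CM by the ring of integers $\RR_0$ of an imaginary
quadratic field $K_0$. The odd prime $p=\p\bar\p$ is a prime of good
ordinary reduction. The field $F$ is totally real, of degree $g$ and
unramified at $p$, and $\n$ is an ideal of its ring of integers $\rr$
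prime to $pN_E$. We fix an extension $F'/F$ of degree $p$ inside the
ray class field $F(p^\infty\n)$, whose ramified primes split in
$K:=FK_0$. We put $K':=F'K_0$, $\Gamma:=\Gal(F'/F)=\Gal(K'/K)$ and
\[
G_F:=\Gal(F(p^\infty\n)/F),\qquad G_{F'}:=\Gal(F'(p^\infty\n)/F').
\]
The transfer $\ver:G_F\to G_{F'}$ is induced by the inclusion of
ideles, and the conjugation action of $\Gamma$ on $G_{F'}$ by its
action on ideles. The measures $\mu_{E/F}$ on $G_F$ and $\mu_{E/F'}$ on
$G_{F'}$, which interpolate the twisted central values of $E$, are
defined in Section 2.

\begin{theorem}\label{main}
The measures $\mu_{E/F}$ and $\mu_{E/F'}$ are $\Z_p$-valued, and every
$\Gamma$-invariant locally constant function $\epsilon:G_{F'}\to\Z_p$
satisfies
\begin{equation}\label{cong}
\int_{G_F}\epsilon\circ\ver\;d\mu_{E/F}\equiv
\int_{G_{F'}}\epsilon\;d\mu_{E/F'}\mod p\Z_p .
\end{equation}
The error term $\Delta(\epsilon)$ of \cite{B1} is congruent to $0$
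modulo $p$.
\end{theorem}

\textbf{Remarks:}
\begin{enumerate}
\item Theorem 1.1 of \cite{B1} asserts \eqref{cong} under two
assumptions on class groups and one on the different of $F'/F$. Under
a weaker form of the first assumption it asserts \eqref{cong} up to
$\Delta(\epsilon)$. Both assertions follow from Theorem \ref{main}.
We comment on the assumptions in the appendix.

\item One point of normalization needs care. The theorem of \cite{B1}
is a statement about $\Z_p$-valued measures. But at certain primes away
from $p$, called exceptional below, the local factors printed there can
move the values out of $\Z_p$. At such primes, if there are any, we
adjust the local factors. Our proof also covers the printed factors.
For them it gives \eqref{cong} with the left side raised to the $p$-th
power, and hence \eqref{cong} itself whenever the left side lies in
$\Z_p$.

\item The argument uses $K=FK_0$. It does not cover the more general CM
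types and unitary groups of \cite{Kim,B2}.
\end{enumerate}

\textbf{On the method:} A $\Z$-basis of $\RR_0$ is at the same time an
$F$-basis of $K$ and an $F'$-basis of $K'$. The two sides of
\eqref{cong} are therefore values, at one and the same point of the
upper half plane, of elliptic modular forms $\EE$ and $\EE'$ of weights
$g$ and $pg$. Their Fourier coefficients are sums over ideals, and
Hilbert's Theorem 90 makes the range of summation $\Gamma$-stable.
Discarding the free orbits gives
\[
\EE'\equiv\EE^{\,p}\mod p ,
\]
and we evaluate this at $E$. Thus we need no abelian variety other than
$E$, no polarizations, no $p$-adic modular forms or Frobenius operator,
and no $p$-adic periods. The existence of the measures is proved along
the way. Apart from basic facts on class fields and on CM elliptic
curves, we quote only the Fourier expansion of Eisenstein series of
weight one and the $q$-expansion principle in one variable.

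Several ideas are borrowed. Counting $\Gamma$-orbits in Fourier
coefficients is the method of \cite{Kato,RW}, and evaluating the result
at CM points is the idea of \cite{B1}. The partial Fourier transform at
$p$ is Katz's \cite{Katz2}. Restricting Hilbert--Eisenstein series to
one variable goes back to Klingen and Siegel, and was used $p$-adically
by Serre \cite{Serre}. Lemma \ref{brauer} is a form of the Brauer
homomorphism, as used by Treumann and Venkatesh \cite{TV}.

\section{The measures of $E$ over $F$ and over $F'$}

\textbf{Notation:} We embed $K_0$ in $\C$ by its action on a N\'eron
differential $\omega_E$, and write $\Omega\RR_0$ for the period lattice
of $\omega_E$. We identify $\C$ with $\bar\Q_p$ by an isomorphism
inducing $\p$ on $K_0$, and write $\OO\subset\C$ for the valuation
ring. \emph{Unless stated otherwise, congruences are modulo $p\OO$.}
Note that $x\mapsto x^p$ is additive modulo $p\OO$.

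We write $\RR$ for the ring of integers of $K$, and $D_F$ and
$\theta_F$ for the discriminant and the different of $F$. The absolute
norm is $\NN$, and $N:=N_{K/K_0}$, which extends $N_{F/\Q}$. Adeles are
always finite adeles, and additive Haar measures give the integral
elements volume $1$. A Schwartz function is a locally constant function
with compact support. We let $e_F$ be the continuous character of
$\A_F$ with $e_F(x)=\exp(2\pi i\Tr_{F/\Q}x)$ for $x\in F$.

Let $\psi_0:\A_{K_0}^\times\to K_0^\times$ be the Gr\"ossencharacter of
$E$. It is the identity on $K_0^\times$, the number $\psi_0(x)$
generates the ideal of $x$, and $\psi_0(\bar x)=\overline{\psi_0(x)}$.
Its conductor $\mathfrak f$ has the same prime factors as $N_E\RR_0$.
We put $\psi:=\psi_0\circ N$ and $G_K:=\Gal(K(p^\infty\n\mathfrak f)/K)$,
and regard functions on $G_K$ as functions on $\A_K^\times$.

Let $S$ be the set of primes of $K$ dividing $p\n N_E$, and $\Sigma$
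the set of those dividing $\p$. We fix a decomposition $S=T\sqcup U$
with $\Sigma\subset T$ and $\bar\Sigma\subset U$. We also fix
$\delta\in K^\times$, a unit at $\Sigma$, and put
$e_\delta(x):=e_F(\Tr_{K/F}(x/2\delta))$ for $x\in\A_K$.

All these objects have counterparts over $F'$, marked with a prime. We
take for $T'$ the set of primes above $T$, and we keep the same
$\delta$. The constructions of Sections 2, 3 and 5 apply equally to $F$
and $F'$.

\textbf{The interpolation formula:} We define a linear form $\mu_K$ on
the locally constant functions on $G_K$ by its values on characters
$\chi$ of finite order. With $\lambda:=\chi\psi^{-1}$,
\begin{equation}\label{interp}
\mu_K(\chi):=C\,L^S(0,\lambda)\prod_{w\in T}Z_w(\lambda),\qquad
C:=\frac{(-1)^g(\RR^\times:\rr^\times)}{\sqrt{D_F}\,\Omega^g},
\end{equation}
where $L^S$ omits the Euler factors at $S$ and
\[
Z_w(\lambda):=\sum_{n\in\Z}\ \int_{\ord_w y=n}
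\lambda_w(y)e_\delta(y)\frac{dy}{|y|}.
\]
These are the usual local factors. Let $w^{-d}$ be the largest ideal of
$K_w$ on which $e_\delta$ is trivial. According as $\lambda_w$ is
unramified or has conductor $w^c$ with $c>0$, the factor $Z_w(\lambda)$
equals
\[
\lambda(w)^{-d}\,\frac{1-\lambda(w)^{-1}\NN w^{-1}}{1-\lambda(w)}
\qquad\text{or}\qquad
\frac{1}{\lambda_w(a)\NN w^{c}}\sum_{u\in(\RR/w^c)^\times}
\lambda_w(u)e_\delta(u/a),
\]
where $a\in K_w$ has order $c+d$.

In \cite{B1} the set $T$ contains exactly one prime above each prime of
$F$ dividing $p\n N_E$. We call this set $T_B$. For $T=T_B$, formula
\eqref{interp} is the interpolation formula \cite[Theorem 3.2]{B1} of
the measure $\mu^{KHT}_{\psi_K,\delta}/\Omega_p(E)^g$ of Katz, Hida and
Tilouine \cite{Katz2,HT}, in which $d=0$. Over $K'$ it is the formula
\cite[Proposition 4.1]{B1} of the twisted measure
$\mu^{KHT,tw}_{\psi_{K'},\delta,\xi}/\Omega_p(E)^{pg}$, in which $d$ is
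the order of the different of $F'/F$. These formulas determine the
measures, and we use them only as the definition.

\textbf{The cyclotomic measures:} Call $w\in T_B$ \emph{exceptional} if
it divides $\n$ and is not split over $F$, or if it lies above a prime
factor of $N_E$ that splits in $K_0$. If no prime is exceptional we
take $T=T_B$ and put, exactly as in \cite{B1},
\[
\mu_{E/F}(\epsilon):=\mu_K(\epsilon\circ N_{K/F}).
\]
In general we take for $T$ the set of non-exceptional primes of $T_B$.
Let $P$ be the set of prime factors of $\n$ that do not split in $K$.
Let $Y$ be the set of $y\in\prod_{\q\in P}F_\q$ with
$1\le-\ord_\q(y\theta_F)\le\ord_\q\n$ for all $\q\in P$. We put
\begin{equation}\label{cyc}
\mu_{E/F}(\epsilon):=\mu_K(\epsilon^\sharp\circ N_{K/F}),\qquad
\epsilon^\sharp(x):=\int_Y\epsilon(xy)e_F(y)\,dy ,
\end{equation}
with $\epsilon^\sharp=\epsilon$ if $P$ is empty. The operation $\sharp$
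multiplies a character of $G_F$ by its local Gauss sums at $P$, which
are units of $\OO$.

\section{The measures as values of elliptic modular forms}

\textbf{A Dirichlet series:} Let $\epsilon$ be a locally constant
function on $G_K$. We write $x=(x_T,x_U,x^S)$ for $x\in\A_K$. For a
fractional ideal $\fA$ of $K$, generated by an idele $t$, we put
\[
\phi_\fA(x):=|x_T|^{-1}\,(\epsilon\psi^{-1})(x_T,\,x_U^{-1},\,t^S)
\]
on the set
\begin{equation}\label{supp}
x_T\in t_T\RR_T^\times,\qquad x_U\in t_U^{-1}\RR_U^\times,\qquad
x^S\in(t^S)^{-1}\widehat\RR^S,
\end{equation}
and $\phi_\fA(x):=0$ elsewhere. This Schwartz function does not depend
on $t$. For any idele $x$ the numbers $\psi(x)$ and $|x_T|^{-1}$ have
the same $p$-adic valuation, because the primes of $T$ above $p$ are
exactly those above $\p$. So $\phi_\fA$ is $\OO$-valued if $\epsilon$
is. We take the Fourier transform at $T$,
\[
\Phi_\fA(x):=\int_{K_T}\phi_\fA(v,x_U,x^S)\,e_\delta(x_Tv)\,dv .
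\]
For $\alpha\in K^\times$ we have
$(\epsilon\psi^{-1})(\alpha x)=N(\alpha)^{-1}(\epsilon\psi^{-1})(x)$,
and the substitution $v\mapsto\alpha v$ gives
\begin{equation}\label{hom}
\Phi_{\alpha\fA}(x)=N(\alpha)^{-1}\Phi_\fA(\alpha x).
\end{equation}
If $\epsilon=\chi$ is a character, then
$\sum_\fA\Phi_\fA(1)\NN\fA^{-s}$, summed over all fractional ideals,
factors as $L^S(s,\lambda)\prod_{w\in T}Z_w(\lambda|\cdot|^s)$. By
linearity we get, for every $\epsilon$,
\begin{equation}\label{dir}
\mu_K(\epsilon)=C\sum_\fA\Phi_\fA(1)\,\NN\fA^{-s}\Big|_{s=0}.
\end{equation}

\textbf{Evaluation at $E$:} A $\Z$-basis $(\omega_1,\omega_2)$ of
$\RR_0$ is \emph{oriented} if $\mathrm{Im}(\omega_1/\omega_2)>0$. A
$\widehat\Z$-basis $\eta=(\eta_1,\eta_2)$ of $\widehat\RR_0$ is
oriented if it differs from such a basis by an element of
$SL_2(\widehat\Z)$. We fix an oriented $\eta$ whose components in
$\RR_0\otimes\Z_p=\RR_{0,\bar\p}\times\RR_{0,\p}$ have the form
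\begin{equation}\label{eta}
\eta_{1,p}=(\text{unit},0),\qquad \eta_{2,p}=(0,1).
\end{equation}
This is possible since the unit can be chosen to make the determinant
equal to $1$.

Let $f$ be a modular form of weight $k$ on the principal congruence
subgroup of level $M$. Since $SL_2(\Z)$ maps onto $SL_2(\Z/M)$, there
is an oriented $\Z$-basis $(\omega_1,\omega_2)$ congruent to $\eta$
modulo $M$. We put
\[
\ev(f):=\ev_\eta(f):=\Big(\frac{2\pi i}{\Omega\omega_2}\Big)^k
f(\omega_1/\omega_2).
\]
This is independent of $M$ and of the basis, and it is additive and
multiplicative in $f$.

\textbf{The Eisenstein series:} Let $\Phi$ be a Schwartz function on
$\A_K=\A_F\eta_1\oplus\A_F\eta_2$ with $\Phi(ux)=N(u)\Phi(x)$ for
$u\in\rr^\times$. For $z$ in the upper half plane we write $N(bz+y)$
for the product of $bz+y$ over the real embeddings of $F$, and
$q^r:=e^{2\pi irz}$. We put
\[
\EE_{\Phi,\eta}(z):=\frac{(-1)^g}{\sqrt{D_F}\,(2\pi i)^g}
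\sum_{(b,y)\in(F^2-0)/\rr^\times}
\frac{\Phi(b\eta_1+y\eta_2)}{N(bz+y)\,|N(bz+y)|^{2s}}\Big|_{s=0},
\]
\[
\widetilde\Phi(b,a):=\frac1{D_F}\int_{\A_F}
\Phi(b\eta_1+y\eta_2)\,e_F(ay)\,dy\qquad(a,b\in F).
\]
This series is the restriction to the diagonal of Hecke's Eisenstein
series of weight one, and the following is classical (\cite{Kl}; see
also \cite[Chapter III]{Katz2} and \cite[\S6]{DR}). The series
continues holomorphically to $s=0$, and $\EE_{\Phi,\eta}$ is a
holomorphic modular form of weight $g$ and some level. If
$\widetilde\Phi(b,a)=0$ whenever $ab=0$, then
\begin{equation}\label{hecke}
\EE_{\Phi,\eta}=\sum_{b\in F^\times/\rr^\times}\ \sum_{a\in F,\ ab\gg0}
\sgn N(b)\,\widetilde\Phi(b,a)\,q^{\Tr(ab)} .
\end{equation}
To check the constant, apply Poisson summation in $y$. The term $(b,a)$
is $\sqrt{D_F}\,\widetilde\Phi(b,a)$ times one integral for each real
place. At $s=0$ that integral is $-2\pi i\sgn(b)e^{2\pi iabz}$ if
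$ab>0$, and $0$ if $ab<0$.

A Schwartz function on $\A_F^2$ is fixed by an open subgroup of
$GL_2(\widehat\Z)$. So for $M$ sufficiently divisible we have
$\Phi(b\eta_1+y\eta_2)=\Phi(b\omega_1+y\omega_2)$. Putting
$\alpha=b\omega_1+y\omega_2$ we obtain, for any oriented $\eta$,
\begin{equation}\label{value}
\ev_\eta(\EE_{\Phi,\eta})=\frac{(-1)^g}{\sqrt{D_F}\,\Omega^g}
\sum_{\alpha\in K^\times/\rr^\times}
\frac{\Phi(\alpha)}{N(\alpha)}\,\NN(\alpha)^{-s}\Big|_{s=0}.
\end{equation}

\textbf{The Fourier coefficients:} We now take $\Phi=\Phi_\fA$. By
\eqref{eta}, the variable $y_p$ is exactly the component of
$b\eta_1+y\eta_2$ in $K_\Sigma=F\otimes\Q_p$. So the two Fourier
transforms at $p$ cancel, leaving as a factor the $p$-part of $D_F$.
Let $D_F^{(p)}$ be the prime-to-$p$ part of $D_F$, let $\A_F^p$ be the
adeles away from $p$, and put $T_0:=T-\Sigma$. Fourier inversion gives
\begin{equation}\label{coef}
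\widetilde\Phi_\fA(b,a)=\frac1{D_F^{(p)}}\int_{\A_F^p}
\Big(\int_{K_{T_0}}\phi_\fA(x^*)\,e_\delta(x_{T_0}v)\,dv\Big)e_F(ay)\,dy .
\end{equation}
Here $x=b\eta_1+y\eta_2$, and $x^*$ is obtained from $x$ by replacing
its component at $\Sigma$ by $-2\delta a$ and its component at $T_0$ by
$v$. The inner integral is a Schwartz function of $y$.

If $a=0$ then $x^*$ vanishes at $\Sigma$, and if $b=0$ it vanishes at
$\bar\Sigma$. In both cases \eqref{coef} is zero by \eqref{supp}, so
\eqref{hecke} applies. Moreover all volumes in \eqref{coef} are
$p$-integral, so $\widetilde\Phi_\fA$ is $\OO$-valued if $\epsilon$ is.
We put $c(\fA,\beta):=\widetilde\Phi_\fA(1,\beta)$.

By a \emph{domain of multiplicity $m\geq1$} we mean an
$F^\times$-stable set $\DD$ of fractional ideals of $K$ such that, for
every fractional ideal $\fB$, exactly $m$ classes
$\alpha\in K^\times/F^\times$ satisfy $\alpha\fB\in\DD$. It consists of
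finitely many $F^\times$-orbits. For example, the orbits of a set of
representatives of the ideal classes form a domain of multiplicity
$(\RR^\times:\rr^\times)$.

\begin{proposition}\label{form}
Let $\DD$ be a domain of multiplicity $m$, and put
$\kappa:=(\RR^\times:\rr^\times)/m$. Then
\[
\EE:=\sum_{\fA\in\DD}\ \sum_{0\ll\beta\in F}c(\fA,\beta)\,q^{\Tr\beta}
\]
has finitely many nonzero terms with any given exponent, it is a
modular form of weight $g$, and $\mu_K(\epsilon)=\kappa\ev(\EE)$.
\end{proposition}

\begin{proof}
For $b\in F^\times$, formula \eqref{hom} and the substitution
$y\mapsto y/b$ give
$c(b\fA,ab)=\sgn N(b)\,\widetilde\Phi_\fA(b,a)$. Hence, by
\eqref{hecke}, $\EE$ is term by term the finite sum of the
$\EE_{\Phi_\fA,\eta}$ over representatives $\fA$ of $\DD/F^\times$. By
\eqref{hom} we also have
$\Phi_\fA(\alpha)/N(\alpha)=\Phi_{\alpha\fA}(1)$. As $\fA$ runs over
these representatives and $\alpha$ over $K^\times/\rr^\times$, the
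ideal $\alpha\fA$ runs $m$ times over all fractional ideals. The last
claim now follows from \eqref{value} and \eqref{dir}, since the factors
$\NN\fA^s$ equal $1$ at $s=0$.
\end{proof}

\section{The relative setting: Counting fixed points}

We first choose the domains for $K$ and $K'$ compatibly.

\begin{lemma}\label{domain}
There is a $\Gamma$-stable domain $\DD'$ for $K'$ such that
$\DD:=\{\fA:\fA\RR'\in\DD'\}$ is a domain for $K$, and the associated
constants are $p$-adic units with $\kappa'\equiv\kappa$.
\end{lemma}

\begin{proof}
Put $\Lambda:=K^\times/F^\times$ and
$\Lambda':={K'}^\times/{F'}^\times$. The map
$\alpha\mapsto\alpha/\bar\alpha$ identifies these groups with the
kernels of $N_{K/F}$ and $N_{K'/F'}$, so ${\Lambda'}^\Gamma=\Lambda$.
The same map, followed by the projection ${K'}^\times\to\Lambda'$, is
squaring on $\Lambda'$. By Hilbert's Theorem 90 the $p$-group
$H^1(\Gamma,\Lambda')$ is therefore killed by $2$, so it is trivial.

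Let $X$ be the group of fractional ideals of $K'$ modulo those of $F'$,
and let $W$ be the kernel of $\Lambda'\to X$. For $\alpha\in W$ the
unit $\alpha/\bar\alpha$ has absolute value $1$ at every infinite
place, so $W$ embeds in the roots of unity of $K'$. The ramification
indices of $p$ in $K'$ are $1$ or $p$, so $K'$ contains no primitive
$p$-th root of unity. Thus $|W|$ is prime to $p$, and
$H^1(\Gamma,\Lambda'/W)=0$.

It follows that each $\Gamma$-fixed element of $X/\Lambda'$ has a
$\Gamma$-fixed representative in $X$. The other $\Gamma$-orbits are
free, so $X/\Lambda'$ has a $\Gamma$-stable set of representatives. Let
$\DD'$ be the set of ideals whose image in $X$ lies in this set. For
each ideal $\fB'$ of $K'$, the $\alpha\in\Lambda'$ with
$\alpha\fB'\in\DD'$ form a coset of $W$. So $\DD'$ is a domain of
multiplicity $|W|$.

If $\fB'=\fB\RR'$, this coset is $\Gamma$-stable and its size is prime
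to $p$. Its fixed points therefore exist and form a coset of
$W^\Gamma$. They are the $\alpha\in\Lambda$ with $\alpha\fB\in\DD$. So
$\DD$ is a domain of multiplicity $|W^\Gamma|\equiv|W|$.

Finally, the subgroup ${\RR'}^\times/{\rr'}^\times$ of $W$ has order
prime to $p$, so its fixed elements are norms under $\Gamma$. Its fixed
subgroup is therefore $\RR^\times/\rr^\times$, and
$({\RR'}^\times:{\rr'}^\times)\equiv(\RR^\times:\rr^\times)$.
\end{proof}

\begin{lemma}\label{brauer}
Let $V$ be the restricted product of the completions of $F$, or of $K$,
at a set of primes not dividing $p$, and put $V':=V\otimes_FF'$. Let
$h$ and $h'$ be $\OO$-valued Schwartz functions on $V$ and $V'$. If
$h'$ is $\Gamma$-invariant and $h'|_V\equiv h^p$, then
\[
\int_{V'}h'\equiv\Big(\int_Vh\Big)^p .
\]
\end{lemma}

\begin{proof}
Let $L\subset V$ and $L'\subset V'$ be the subrings of integral
elements. Choose an integer $n$ prime to $p$ such that $h$ and $h'$ are
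invariant under translation by $nL$ and $nL'$. Since $p$ is invertible
in $L'$, averaging over $\Gamma$ shows that $(V'/nL')^\Gamma=V/nL$ and
$(L'/nL')^\Gamma=L/nL$. All other orbits have $p$ elements. Hence
\[
\sum_{V'/nL'}h'\equiv\sum_{V/nL}h^p\equiv\Big(\sum_{V/nL}h\Big)^p,
\qquad (L':nL')\equiv(L:nL)\equiv(L:nL)^p .
\]
The indices are prime to $p$, and we divide the first congruence by the
second.
\end{proof}

\begin{proposition}[Congruence of modular forms]\label{eiscong}
Let $\epsilon:G_K\to\OO$ and $\epsilon':G_{K'}\to\OO$ be locally
constant, with $\epsilon'$ invariant under $\Gamma$ and
$\epsilon'\circ\ver\equiv\epsilon^p$. Form $\EE$ and $\EE'$ with the
domains of Lemma \ref{domain}. Then $\EE'\equiv\EE^{\,p}$, coefficient
by coefficient.
\end{proposition}

\begin{proof}
All data defining $c'$ are $\Gamma$-invariant, so
$c'(\gamma\fA',\gamma\beta)=c'(\fA',\beta)$ for $\gamma\in\Gamma$.
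Modulo $p$ we may therefore keep in $\EE'$ only the pairs
$(\fA',\beta)$ fixed by $\Gamma$. For such a pair $\beta$ lies in $F$,
and its exponent is $p\Tr_{F/\Q}\beta$.

The restrictions of $\psi'$, $|\cdot|'$ and $e'_\delta$ to the ideles
or adeles of $K$ are the $p$-th powers of $\psi$, $|\cdot|$ and
$e_\delta$. Likewise $e_{F'}$ restricts to $e_F^p$. Also
$D_{F'}=D_F^p\,\NN\mathfrak c^{\,p-1}$, where $\mathfrak c$ is the
conductor of $F'/F$, so $D_{F'}^{(p)}\equiv(D_F^{(p)})^p$. There are
now two cases.

Suppose that $\fA'=\fA\RR'$ for an ideal $\fA$ of $K$, which then lies
in $\DD$. By the definition, $\phi'_{\fA'}\equiv\phi_\fA^{\,p}$ on
$\A_K$. We apply Lemma \ref{brauer} to the inner integral of
\eqref{coef}, for each $y\in\A_F^p$, and then to the outer integral.
This gives $c'(\fA',\beta)\equiv c(\fA,\beta)^p$.

Suppose that the invariant ideal $\fA'$ does not come from $K$. Then
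its order at some prime ramified in $K'/K$ is not divisible by $p$.
That prime lies in $S'$, so no $x\in\A_K$ satisfies \eqref{supp}. Thus
$\phi'_{\fA'}$ vanishes on $\A_K$, and the same two applications of the
lemma, with $h=0$, give $c'(\fA',\beta)\equiv0$.

Altogether
\[
\EE'\equiv\sum_{\fA\in\DD}\ \sum_{0\ll\beta\in F}
c(\fA,\beta)^p\,q^{\,p\Tr\beta}\equiv\EE^{\,p}.\qedhere
\]
\end{proof}

\section{Values of modular forms at the curve $E$}

We recall the algebraic description of modular forms
\cite[Chapter II]{Katz1}. A form $f$ of weight $k$ and level $M$ is a
function of triples $(A,\omega,\iota)$. Here $A$ is an elliptic curve,
$\omega$ is a basis of its invariant differentials, and
$\iota:\mu_M\times\Z/M\to A[M]$ is an isomorphism of group schemes
respecting the Weil pairing. Its value is $(2\pi i/w_2)^kf(w_1/w_2)$ on
the triple
\[
A=\C/(\Z w_1+\Z w_2),\qquad\omega=dz,\qquad
\iota(e^{2\pi ij/M},l)=(jw_2+lw_1)/M .
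\]
Thus $\ev_\eta(f)=f(E,\omega_E,\iota_\eta)$, where $\iota_\eta$ is
given by $w_j=\Omega\omega_j$.

The \emph{$q$-expansion principle} says that a form whose Fourier
coefficients lie in a subring $B\subset\C$ is defined over $B$. In
particular its values on triples defined over $B$ lie in $B$. For this
type of level structure $M$ need not be invertible in $B$. Also, for
$\sigma\in\mathrm{Aut}(\C)$ one has
$f(A,\omega,\iota)^\sigma=f^\sigma(A^\sigma,\omega^\sigma,\iota^\sigma)$,
where $f^\sigma$ is the form with the conjugate Fourier coefficients.

\begin{proposition}[Integrality]\label{integral}
If the Fourier coefficients of $f$ lie in $\OO$, then $\ev(f)\in\OO$.
In particular $\mu_K$ is an $\OO$-valued measure.
\end{proposition}

\begin{proof}
Write $M=M_0p^n$ with $p\nmid M_0$. The pair $(E,\omega_E)$ is defined
over $\OO$, and $E[M]=E[M_0]\times E[\bar\p^n]\times E[\p^n]$. The
first two factors are \'etale over $\OO$, hence constant. The third is
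Cartier dual to the second. By \eqref{eta}, $\iota_\eta$ sends $\Z/p^n$
to $E[\bar\p^n]$ and $\mu_{p^n}$ to $E[\p^n]$. An isomorphism over $\C$
between constant groups, or between their duals, extends to $\OO$. So
the triple $(E,\omega_E,\iota_\eta)$ is defined over $\OO$. The last
claim follows from Proposition \ref{form}, using a domain with
$\kappa=1$.
\end{proof}

The rest of this section serves only to show that $\mu_{E/F}$ is
$\Z_p$-valued. Let $\sigma\in\Gal(\bar\Q_p/\Q_p)$. It fixes $K_0$, so
it acts on the torsion of $E$ by some $\rho\in\widehat\RR_0^\times$,
and on roots of unity by $\nu:=\rho\bar\rho\in\widehat\Z^\times$. By
the main theorem of complex multiplication \cite[II.9.1]{Sil},
$\rho=\psi_0(t)t^{-1}$ for some idele $t$ of $K_0$. Hence
$\psi_0(\rho)=1$ and $\psi(\rho)=1$. Let $\nu_T$ be the idele of $K$
equal to $\nu$ at $T$ and to $1$ elsewhere, and put
$u:=\rho\nu_T^{-1}$.

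\begin{proposition}[Galois action]\label{galois}
We have
$\mu_K(\epsilon)^\sigma=\psi(\nu_T)\,\mu_K\big(x\mapsto\epsilon(ux)^\sigma\big)$.
\end{proposition}

\begin{proof}
The conjugate of $\iota_\eta$ is $\iota_{\eta^*}$, where
$\eta^*:=(\rho\eta_1,\nu^{-1}\rho\eta_2)$ is again oriented. For
$\Phi=\Phi_\fA$ put $\Phi^*(x):=\Phi(\rho^{-1}x)^\sigma$. Since
$e_F(y)^\sigma=e_F(\nu y)$, the substitution $y\mapsto\nu^{-1}y$ gives
\[
\widetilde\Phi(b,a)^\sigma=\frac1{D_F}\int_{\A_F}
\Phi^*(b\eta_1^*+y\eta_2^*)\,e_F(ay)\,dy .
\]
So $\EE_{\Phi,\eta}^{\,\sigma}=\EE_{\Phi^*,\eta^*}$ by \eqref{hecke},
and therefore
$\ev_\eta(\EE_{\Phi,\eta})^\sigma=\ev_{\eta^*}(\EE_{\Phi^*,\eta^*})$.
In other words, $\sigma$ acts on the right side of \eqref{value} by
replacing $\Phi$ with $\Phi^*$. The substitution
$v\mapsto\rho\nu^{-1}v$ in the definition of $\Phi_\fA$ shows that
$\Phi_\fA^*$ is the function $\Phi_\fA$ attached to
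$x\mapsto\psi(u)^{-1}\epsilon(ux)^\sigma$. As
$\psi(u)^{-1}=\psi(\nu_T)$, we conclude by Proposition \ref{form}.
\end{proof}

\begin{corollary}\label{rational}
The measure $\mu_{E/F}$ is $\Z_p$-valued.
\end{corollary}

\begin{proof}
Let $w\in T$ lie above the prime $\mathfrak l$ of $K_0$ and the
rational prime $\ell$. Its contribution to $\psi(\nu_T)$ is a power of
$\psi_{0,\mathfrak l}(\nu_\ell)$. This equals $1$ if $\ell\nmid N_E$.
Otherwise $\ell$ does not split in $K_0$, since $w$ is not exceptional,
and then
$\psi_{0,\mathfrak l}(\nu_\ell)=|\psi_{0,\mathfrak l}(\rho_\ell)|^2=1$.
Hence $\psi(\nu_T)=1$.

The unit idele $N_{K/F}(u)$ has component $\nu$ at $P$ and component
$1$ at the other prime factors of $p\n$. So it equals $\nu_P$ in $G_F$.
For $\Z_p$-valued $\epsilon$, formula \eqref{cyc} gives
$\epsilon^\sharp(\nu_Px)^\sigma=\epsilon^\sharp(x)$. By Proposition
\ref{galois}, every $\sigma$ fixes $\mu_{E/F}(\epsilon)\in\OO$.
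\end{proof}

\textbf{Remark:} Some adjustment at the exceptional primes is needed.
Take $F=\Q$, $\n=1$ and $p=11$, and let $E$ be the twist of $X_0(49)$
by $\Q(\sqrt{29})$. For $T=T_B$ the factor $\psi(\nu_T)$ is the
quadratic residue symbol of $\nu$ modulo $29$. The values
$\mu_K(\epsilon\circ N_{K/F})$, for $\Z_{11}$-valued $\epsilon$, then
lie in $\sqrt{29}\,\Z_{11}$, and $\sqrt{29}\notin\Q_{11}$.

\section{Proof of the congruences}

The following holds for every choice of $T$, in particular for $T_B$.

\begin{theorem}\label{overK}
Let $\epsilon:G_K\to\OO$ and $\epsilon':G_{K'}\to\OO$ be locally
constant, with $\epsilon'$ invariant under $\Gamma$ and
$\epsilon'\circ\ver\equiv\epsilon^p$. Then
\[
\mu_{K'}(\epsilon')\equiv\mu_K(\epsilon)^p\mod p\OO .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{eiscong}, $(\EE'-\EE^{\,p})/p$ is a modular form of
weight $pg$ with coefficients in $\OO$. Proposition \ref{integral}
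gives $\ev(\EE')\equiv\ev(\EE)^p$. We multiply by
$\kappa'\equiv\kappa\equiv\kappa^p$ and use Proposition \ref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\epsilon_0:=\epsilon\circ\ver$. It is $\Z_p$-valued, so
$\epsilon\circ\ver\equiv\epsilon_0^p$. The primes of $P$ are unramified
in $F'$, so $Y$ is the set of fixed points of $Y'$. Hence
$\epsilon^\sharp$ is $\Gamma$-invariant, and Lemma \ref{brauer} gives
$\epsilon^\sharp\circ\ver\equiv(\epsilon_0^\sharp)^p$. The norms
$N_{K/F}$ and $N_{K'/F'}$ commute with $\Gamma$ and with $\ver$. So
Theorem \ref{overK} gives
\[
\mu_{E/F'}(\epsilon)\equiv\mu_{E/F}(\epsilon_0)^p .
\]
Both integrals lie in $\Z_p$ by Corollary \ref{rational}, and
\eqref{cong} follows from Fermat's little theorem. Taking $T=T_B$ and
omitting $\sharp$, we get the displayed congruence for the printed
normalization of \cite{B1}, as claimed in Remark (2).

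It remains to treat the error term. In \cite{B1}, $Cl^-_K(\mathfrak J)$
is the ray class group modulo an ideal
$\mathfrak J=\mathfrak j\RR$ composed of non-split primes, divided by
the image of $(\rr/\mathfrak j)^\times$. Let $B\subset G_{K'}$ be the
inverse image of the classes in $Cl^-_{K'}(\mathfrak J)^\Gamma$ that do
not come from $Cl^-_K(\mathfrak J)$. By its definition \cite[\S8]{B1},
$\Delta(\epsilon)$ is the contribution of these classes to the
integral, that is,
\[
\Delta(\epsilon)=\mu_{K'}\big(1_B\cdot(\epsilon\circ N_{K'/F'})\big)
\qquad(T=T_B).
\]
The integrand is $\Gamma$-invariant and vanishes on $\ver(G_K)$.
Theorem \ref{overK}, with the zero function on $G_K$, gives
$\Delta(\epsilon)\equiv0$.
\end{proof}

\section{Appendix}

The following observation was not used above. It shows that the content
of \cite[Theorem 1.1]{B1} lies in its second assertion, the one with
the error term. The first assertion assumes that
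$Cl^-_K(\mathfrak J)\to Cl^-_{K'}(\mathfrak J)^\Gamma$ is bijective and
that the class group of $F$ injects into that of $F'$. These two
conditions cannot hold together.

If $F'/F$ is unramified, the second fails by Hilbert's Theorem 94.
Otherwise let $\mathfrak Q$ be a prime of $K'$ above a ramified prime.
It is $\Gamma$-invariant, prime to $\mathfrak J$ and different from
$\bar{\mathfrak Q}$. The first condition would give
$\mathfrak Q=\alpha\fA\RR'$ with $\alpha\in{K'}^\times$ and $\fA$ an
ideal of $K$. Put $\beta:=\alpha/\bar\alpha$. For $\gamma\in\Gamma$ the
unit $\gamma(\beta)/\beta$ has absolute value $1$ at every infinite
place, so it is a root of unity. Hence $\beta^n\in K$, where $n$ is the
number of roots of unity in $K'$, which is prime to $p$. Then $p$
divides $\ord_{\mathfrak Q}\beta$. But
$\ord_{\mathfrak Q}\beta\equiv1$ modulo $p$, a contradiction.

\end{document}
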